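\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
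\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[Archimedean Local Integrals for $\Ad(\GL_3)$]{On the Archimedean Local Integrals for the Adjoint Representation of $\GL_3$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E45, 22E50; Secondary 11F70}
\keywords{Archimedean Local Integral, Adjoint $L$-function, Whittaker Function, Mellin Transform}

\begin{abstract}
F. Tian proved that the archimedean factors of D. Ginzburg's integral for the adjoint $L$-function of $\GL_3$ continue meromorphically, depend continuously on their data and satisfy a functional equation. We give a short proof of these results, over $\BR$ and $\BC$ at once and including the dependence on the parameters of a principal series. One change of variables expresses the local integral through a Mellin transform in three variables, and one integration by parts gives a recurrence which continues that transform. No asymptotic expansion is used.
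\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Notations}

\subsection{The Adjoint $L$-function}

Langlands' conjectures predict that every automorphic $L$-function continues meromorphically and has a functional equation. The Rankin--Selberg method approaches this through an integral which factors over the places of the ground field. The unramified factors give the partial $L$-function. To reach the complete one, the remaining local integrals, including the archimedean ones, have to be continued as well.

For the adjoint $L$-function, the method was carried out on $\GL_2$ by S. Gelbart and H. Jacquet \cite{GJ}, and D. Ginzburg \cite{Gin} found an integral for $\GL_3$ involving the exceptional group $\RG_2$. The convergence, meromorphic continuation and functional equation of its archimedean factors are due to F. Tian \cite{Tian}. Our purpose is to reprove these theorems, in full, by a shorter and more elementary argument.

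\subsection{Some Facts about $\RG_2$}\label{sub:G2}

Throughout, $F$ is $\BR$ or $\BC$, $\abs{c}_F=\abs{c}^{[F:\BR]}$, and $\BR_+=(0,\infty)$. Let $G=\SL_3(F)$, with upper triangular Borel subgroup $B=TN$ and standard maximal compact subgroup $K$. Let $\eps_1,\eps_2,\eps_3$ be the diagonal characters of $T$, and let $E_{ij}$ be the matrix units.

We regard $G$ as the subgroup of the split group $\RG_2=\RG_2(F)$ generated by the long root subgroups. The long roots are the $\eps_i-\eps_j$, the short roots are the $\pm\eps_i$, and the simple roots are $\alpha=\eps_2$ and $\beta=\eps_1-\eps_2$. The positive short roots are therefore
\[
\alpha=\eps_2,\qquad \alpha+\beta=\eps_1,\qquad 2\alpha+\beta=-\eps_3 .
\]
We write $g\xi$ for the adjoint action on the Lie algebra $\fg_2$, and $[\xi]$ for the $F$-line through $\xi\neq0$. Root vectors $X_\tau$, root subgroups $x_\tau(c)=\exp(cX_\tau)$ and Weyl elements $w_\tau=x_\tau(1)x_{-\tau}(-1)x_\tau(1)$ are normalized as in \cite[Section 1.2]{Tian}. Thus $X_\beta=E_{12}$, $X_{3\alpha+\beta}=E_{23}$, $X_{3\alpha+2\beta}=E_{13}$, and
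\[
w_\alpha E_{23}=E_{12},\qquad w_\beta E_{23}=E_{13},\qquad w_\beta X_{-\alpha}=X_{-(\alpha+\beta)} .
\]

Under the $\SL_2$ attached to $\alpha$, the root spaces of $j\alpha+\beta$ $(0\le j\le 3)$ add up to $\Sym^3(Fe_1\oplus Fe_2)$. We make this identification so that $E_{23}=e_1^3$. Then $E_{12}=-e_2^3$, and $e_1^je_2^{3-j}$ belongs to the root $j\alpha+\beta$. Put $\gamma=x_{-(\alpha+\beta)}(-1)w_\beta$ and
\begin{equation}\label{eq:xi0}
\xi_0:=\gamma^{-1}E_{13}=x_{-\alpha}(1)E_{23}=(e_1+e_2)^3=(E_{23}-E_{12})+3e_1^2e_2+3e_1e_2^2 .
\end{equation}
The last two terms are fixed by $N$, because adding a positive long root to $-\eps_3$ or to $\eps_1$ never gives a root. Conjugating the matrix $E_{23}-E_{12}$, we get
\begin{equation}\label{eq:N}
n\xi_0=\xi_0+(n_{12}+n_{23})E_{13}\qquad(n\in N).
\end{equation}
So the stabilizer of $\xi_0$ in $N$ is $N_2=\{n\in N\mid n_{12}+n_{23}=0\}$.

The stabilizer of $[E_{13}]$ in $\RG_2$ is the standard maximal parabolic subgroup $P$ whose Levi factor has the roots $\pm\alpha$. The roots in its unipotent radical $U$ add up to $3(3\alpha+2\beta)$. Hence $\delta_P=\abs{\nu}_F^3$, where $\nu$ is the character by which $P$ acts on $E_{13}$. The orbit $\CY=\RG_2[E_{13}]$ is a compact submanifold of $\BP(\fg_2)$, of dimension $5$ over $F$.

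The representation $\rho_s=\Ind_P^{\RG_2}\delta_P^{s-1/2}$ acts on the space $V_{\rho_s}$ of smooth functions on $\RG_2$ which transform on the left by $\delta_P^s$. Fix a maximal compact subgroup $K_{\RG_2}\supset K$ and a $K_{\RG_2}$-invariant Euclidean (for $F=\BC$, Hermitian) norm on $\fg_2$ with $\norm{E_{13}}=1$. Put $\norm{\xi}_F=\norm{\xi}^{[F:\BR]}$. The formula
\begin{equation}\label{eq:section}
f_s(g)=\norm{g^{-1}E_{13}}_F^{-3s}\,f([g^{-1}E_{13}])\qquad(f\in C^\infty(\CY))
\end{equation}
identifies the Fr\'echet space $C^\infty(\CY)$ with $V_{\rho_s}$ for every $s$. This is the usual compact picture, in which the action of $K$ does not depend on $s$.

\subsection{Ginzburg's Integral and Earlier Work}

Fix a non-trivial unitary character $\psi$ of $F$, and put $\psi_N(n)=\psi(n_{12}+n_{23})$. Ginzburg pairs a cusp form on $\GL_3$ with the restriction to $\SL_3$ of an Eisenstein series induced from $P$. He shows that the result is a product of local integrals
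\begin{equation}\label{eq:Z}
Z(W,f_s)=\int_{N_2\backslash G}W(g)f_s(\gamma g)\,dg,
\end{equation}
where $W$ is a $\psi_N$-Whittaker function, and that their unramified counterparts equal $L(3s-1,\pi,\Ad)$ up to the normalizing factor of the Eisenstein series.

Tian's continuation of \eqref{eq:Z} follows the method of D. Soudry \cite{Sou} and N. Wallach \cite[Section 15.2]{Wal2}. It starts from an asymptotic expansion of $W$ in two variables, with remainders controlled in the vector and in the parameters. It then applies the Dixmier--Malliavin lemma, expands a Jacquet integral on $\SL_2$, cuts the torus into four regions, and continues a family of integrals in polar coordinates. J. Hundley and Q. Zhang \cite{HZ} sketch the same method for $\mathrm{SU}(2,1)$, and they prove the non-archimedean functional equation. Recently T. Ishii \cite{Ish} evaluated \eqref{eq:Z} on explicit test vectors over $\BR$, and combined this with Tian's functional equation to find the gamma factor. For arbitrary smooth data we know of no earlier proof of the continuation other than Tian's.

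We replace all the steps just listed by a recurrence relation. Continuing an integral by a recurrence is the method of J. Bernstein \cite{Ber}. For Mellin transforms of spherical Whittaker functions it was used by S. Friedberg and D. Goldfeld \cite{FG}; see also \cite{ST}. Closest to our Section \ref{sec:Mellin} is the work of A. Deitmar \cite[Section 2]{Dei}, who derives a recurrence for smooth vectors from the center of the enveloping algebra and iterates it in real rank one. We combine this idea with the Harish-Chandra homomorphisms of Levi subalgebras, used as in \cite{CO}, so as to shift one variable at a time.

What makes this applicable to \eqref{eq:Z} is the reduction in Lemmas \ref{lem:xi} and \ref{lem:reduction}. The coordinates used there already occur in \cite{Tian}. Writing a homogeneous function as an average of dilates of a test function is the familiar device behind Godement sections (see \cite{Jac}). The relation of Ginzburg's integral to nilpotent orbits is studied, for other purposes, by E. Chen and A. Venkatesh \cite{CV}.

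\subsection{Local Setup, Results and Organization}

We treat two situations together.
\begin{itemize}
\item[(A)] $(\pi,V)$ is an irreducible generic Casselman--Wallach representation of $\GL_3(F)$, and $v\mapsto W_v$ is its $\psi_N$-Whittaker model. We set $\pi_u=\pi$ and $W_{v,u}=W_v$ for all $u\in\BC^3$.
\item[(B)] $\pi_u$ $(u\in\BC^3)$ is the smooth principal series of $\GL_3(F)$ induced from the characters $\chi_i\abs{\cdot}_F^{u_i}$, with fixed unitary $\chi_1,\chi_2,\chi_3$. It is realized in the compact picture, on a space $V$ independent of $u$, and $W_{v,u}$ is given by the continued Jacquet integral.
\end{itemize}
No hypothesis on the central character is needed.

\begin{defn}\label{def:family}
Let $V_1,V_2$ be Fr\'echet spaces, and let $p$ range over an open subset of $\BC^n$. Bilinear forms $\Lambda_p$ on $V_1\times V_2$ constitute a \emph{holomorphic family} if each $\Lambda_p(v_1,v_2)$ is holomorphic in $p$, and if on each compact set of parameters there is a bound $\abs{\Lambda_p(v_1,v_2)}\le q_1(v_1)q_2(v_2)$ with continuous seminorms $q_1,q_2$.
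\end{defn}

A holomorphic family is jointly continuous in $(p,v_1,v_2)$. It remains a holomorphic family when either argument is composed with continuous linear maps $L_p$ of Fr\'echet spaces such that each $L_pv$ is holomorphic in $p$. Indeed, the bound follows from the Banach--Steinhaus theorem and the holomorphy from Hartogs' theorem.

The next three theorems contain Theorems 1.5, 1.6 and 1.7 of \cite{Tian}; the second is the main one. From now on $\Omega$ is an arbitrary bounded open subset of $\BC^3$.

\begin{thm}\label{thm:conv}
There is a real number $s_0$ such that $Z(W_{v,u},f_s)$ converges absolutely for $\Re(s)>s_0$, $u\in\Omega$, $v\in V$ and $f\in C^\infty(\CY)$.
\end{thm}

\begin{thm}\label{thm:main}
For every real $s_1$ there is a polynomial $b(s,u)$, monic in $s$, such that $b(s,u)Z(W_{v,u},f_s)$ extends to a holomorphic family of bilinear forms on $V\times C^\infty(\CY)$ over the domain $\Re(s)>s_1$, $u\in\Omega$.

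Consequently $Z(W_{v,u},f_s)$ is meromorphic in $(s,u)\in\BC\times\BC^3$, and meromorphic in $s\in\BC$ for every fixed $u$. Wherever it has no pole in $s$, it is continuous on the projective tensor product $V\hat\otimes V_{\rho_s}$.
\end{thm}

\begin{thm}\label{thm:unique}
Let $(\pi,V)$ be an irreducible Casselman--Wallach representation of $\GL_3(F)$, generic or not, or a principal series. There is a finite union $S\subset\BC$ of arithmetic progressions, in particular a discrete countable set, such that for $s\notin S$ the $G$-invariant continuous bilinear forms on $V\times V_{\rho_s}$ form a space of dimension at most one.
\end{thm}

Let $M(s):V_{\rho_s}\to V_{\rho_{1-s}}$ be the standard intertwining operator, obtained by continuing the integral $\int_Uf_s(w_{3\alpha+2\beta}^{-1}ng)\,dn$. Put $\widetilde Z(W,f_s)=Z(W,M(s)f_s)$.

\begin{cor}\label{cor:FE}
For every $u$ there is a unique meromorphic function $\Gamma(s,\pi_u,\Ad,\psi)$ of $s$ such that
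\[
\widetilde Z(W_{v,u},f_s)=\Gamma(s,\pi_u,\Ad,\psi)\,Z(W_{v,u},f_s)
\]
for all $v$ and $f$. It is meromorphic in $(s,u)$.
\end{cor}

Section \ref{sec:conv} writes the integral in coordinates and proves Theorem \ref{thm:conv}. Section \ref{sec:Mellin} establishes the recurrence, and Section \ref{sec:mero} deduces Theorem \ref{thm:main}. Theorem \ref{thm:unique} and Corollary \ref{cor:FE} are proved in Section \ref{sec:unique}. No result of \cite{Tian} is used. The general facts which we quote are stated where they are needed.

\section{Convergence of the Local Integrals}\label{sec:conv}

For $z\in F$ and $t=(t_1,t_2)\in(\BR^\times)^2$, put
\[
n(z)=1+zE_{12},\qquad a(t)=\diag(t_1^2t_2,\ t_1^{-1}t_2,\ t_1^{-1}t_2^{-2}).
\]
On $a(t)$, the root $j\alpha+\beta$ takes the value $t_1^{3-j}t_2^{j}$ and the root $3\alpha+2\beta$ takes the value $(t_1t_2)^3$.

\subsection{The Whittaker Function}

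Let $\fg$ be the complexified Lie algebra of the real Lie group $G$, let $\CU(\fg)$ be its enveloping algebra, and let $\CZ(\fg)$ be the center of $\CU(\fg)$. We use the following standard facts.
\begin{itemize}
\item[(W1)] $W_{v,u}(g)$ is entire in $u$, and the functional $v\mapsto W_{v,u}(1)$ is non-zero for every $u$. There are $\mu>0$ and a continuous seminorm $q$ on $V$ such that
\[
\abs{W_{v,u}(a(t))}\le q(v)\,(t_1+t_1^{-1})^\mu(t_2+t_2^{-1})^\mu\qquad(t\in\BR_+^2,\ u\in\Omega).
\]
\item[(W2)] For $D\in\CU(\fg)$, the operator $\pi_u(D)$ is a polynomial in $u$ whose coefficients are continuous operators on $V$. It is scalar if $D\in\CZ(\fg)$. The action of $K$ does not depend on $u$.
\end{itemize}
In case (A) these express the continuity of the Whittaker functional, moderate growth, and the existence of an infinitesimal character. In case (B), the Jacquet integral is a weakly holomorphic, nowhere vanishing family of continuous functionals on $V$ \cite[Theorem 15.4.1]{Wal2}, so it is equicontinuous over $\Omega$. The growth estimate for $\pi_u$, uniform over $\Omega$, and (W2) are read off from the compact picture.

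Let $\fn_{ij}\subset\fg$ be the complexification of the real vector space $FE_{ij}$. Differentiating the relation $W(ng)=\psi_N(n)W(g)$ gives
\begin{equation}\label{eq:mult}
W_{\pi_u(E)v,u}(a(t))=W_{v,u}(a(t))\cdot
\begin{cases}
d\psi_N(E)\,t_1^3&\text{if }E\in\fn_{12},\\
d\psi_N(E)\,t_2^3&\text{if }E\in\fn_{23},\\
0&\text{if }E\in\fn_{13}.
\end{cases}
\end{equation}
Choose $E\in\fn_{12}$ and $E'\in\fn_{23}$ with $d\psi_N(E)=d\psi_N(E')=1$, and apply (W1) to the vector $\pi_u((1+E)^l(1+E')^l)v$. For every integer $l\ge0$ we obtain a continuous seminorm $q_l$ with
\begin{equation}\label{eq:decay}
\abs{W_{v,u}(a(t))}\le q_l(v)\prod_{i=1}^2(t_i+t_i^{-1})^\mu(1+t_i^3)^{-l}\qquad(t\in\BR_+^2,\ u\in\Omega).
\end{equation}

\subsection{The Section}

Define a polynomial map $\xi:F\times\BR^2\to\fg_2$ by
\[
\xi(z,t)=(t_1e_1+t_2e_2)^3-zE_{13}.
\]
It satisfies $\xi(r^3z,rt)=r^3\xi(z,t)$ for $r>0$. Its norm lies between two positive multiples of $\abs{z}+\abs{t_1}^3+\abs{t_2}^3$.

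\begin{lemma}\label{lem:xi}
The map $(z,t)\mapsto[\xi(z,t)]$ is smooth from $(F\times\BR^2)\smallsetminus\{0\}$ to $\CY$. For $t\in\BR_+^2$,
\[
f_s(\gamma n(z)a(t))=\abs{t_1t_2}_F^{9s}\,\norm{\xi(z,t)}_F^{-3s}\,f([\xi(z,t)]).
\]
\end{lemma}

\begin{proof}
If $t_1t_2\ne0$, then \eqref{eq:xi0}, \eqref{eq:N} and the values of the roots on $a(t)$ give
\[
(\gamma n(z)a(t))^{-1}E_{13}=a(t)^{-1}\big((e_1+e_2)^3-zE_{13}\big)=(t_1t_2)^{-3}\xi(z,t).
\]
The formula follows from \eqref{eq:section}. Moreover, the smooth map $[\xi]$ from $(F\times\BR^2)\smallsetminus\{0\}$ to $\BP(\fg_2)$ sends the dense set $t_1t_2\neq0$ into the closed submanifold $\CY$. Hence it is a smooth map into $\CY$.
\end{proof}

By the Iwasawa decomposition of $G$, the invariant measure on $N_2\backslash G$ may be taken to be $\abs{t_1t_2}_F^{-6}\,dz\,d^\times t\,dk$ in the coordinates $n(z)a(t)k$, $t\in\BR_+^2$. Therefore
\begin{equation}\label{eq:K}
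Z(W_{v,u},f_s)=\int_KI(s,u;kv,kf)\,dk,
\end{equation}
where
\begin{equation}\label{eq:I}
I(s,u;v,f)=\int_{\BR_+^2}\int_FW_{v,u}(a(t))\,\psi(z)\,\abs{t_1t_2}_F^{9s-6}\,\frac{f([\xi(z,t)])}{\norm{\xi(z,t)}_F^{3s}}\,dz\,d^\times t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The function $f$ is bounded, and $\norm{\xi(z,t)}$ is at least a positive multiple of $\abs{z}+(t_1t_2)^{3/2}$. For $\Re(s)>\frac13$, rescaling $z$ gives
\[
\int_F\norm{\xi(z,t)}_F^{-3\Re(s)}\,dz\le C_s\,\abs{t_1t_2}_F^{\frac32(1-3\Re(s))}.
\]
So the integral of the absolute value in \eqref{eq:Z} is at most a constant times
\[
\int_K\int_{\BR_+^2}\abs{W_{kv,u}(a(t))}\,\abs{t_1t_2}_F^{\frac92(\Re(s)-1)}\,d^\times t\,dk .
\]
By \eqref{eq:decay}, this is finite as soon as $\frac92(\Re(s)-1)>\mu$.
\end{proof}

\section{Mellin Transforms of the Whittaker Functions}\label{sec:Mellin}

For $r=(r_0,r_1,r_2)\in\BR_+^3$, put
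\[
\Phi_{v,u}(r)=W_{v,u}(a(r_0r_1,r_0r_2)),\qquad\theta_i=r_i\frac{\partial}{\partial r_i}.
\]
We have $a(r_0r_1,r_0r_2)=r_0^{H_0}r_1^{H_1}r_2^{H_2}$, where
\[
H_0=\diag(3,0,-3),\qquad H_1=\diag(2,-1,-1),\qquad H_2=\diag(1,1,-2).
\]
Thus $\theta_i\Phi_{v,u}=\Phi_{\pi_u(H_i)v,u}$. Each $H_i$ has weakly decreasing entries, and this allows us to treat the three variables alike.

\subsection{A Differential Equation}

Write $\fg=\bar\fu_i\oplus\fm_i\oplus\fu_i$ according to whether the eigenvalues of $\mathrm{ad}\,H_i$ are negative, zero or positive. We recall Harish-Chandra's homomorphism (see \cite[Chapter IV]{KnV}). Each $C\in\CZ(\fg)$ is congruent modulo $\fu_i\,\CU(\fg)$ to a unique element of $\CZ(\fm_i)$. This defines an algebra homomorphism $\CZ(\fg)\to\CZ(\fm_i)$, and $\CZ(\fm_i)$ is integral over its image. (Up to a shift, the homomorphism is the inclusion of the polynomial invariants of a finite Weyl group into those of a subgroup.)

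\begin{lemma}\label{lem:ODE}
For $i=0,1,2$ there are a polynomial $b_i(y,u)$, monic in $y$, and finitely many $D_{ij}\in\CU(\fg)$ and $p_{ij}\in\BC[r_0,r_1,r_2]$ such that, for all $v$ and $u$,
\begin{equation}\label{eq:ODE}
b_i(\theta_i,u)\,\Phi_{v,u}=r_i\sum_jp_{ij}\,\Phi_{\pi_u(D_{ij})v,u}.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_i\in\CZ(\fm_i)$ and $\fu_i\,\CU(\fg)$ is a right ideal, integrality gives an identity
\[
H_i^m+C_1H_i^{m-1}+\dots+C_m=\sum_jE_jD_{ij}
\]
in $\CU(\fg)$, with $C_1,\dots,C_m\in\CZ(\fg)$ and with each $E_j$ in one of the summands of
\[
\fu_0=\fn_{12}\oplus\fn_{23}\oplus\fn_{13},\qquad\fu_1=\fn_{12}\oplus\fn_{13},\qquad\fu_2=\fn_{23}\oplus\fn_{13},
\]
respectively. Apply this identity to $v$ and pass to the functions $\Phi$. By (W2), the left side becomes $b_i(\theta_i,u)\Phi_{v,u}$ with $b_i(y,u)=y^m+\pi_u(C_1)y^{m-1}+\dots+\pi_u(C_m)$. By \eqref{eq:mult}, an element of $\fn_{12}$, $\fn_{23}$ or $\fn_{13}$ multiplies $\Phi$ by a constant times $(r_0r_1)^3$, $(r_0r_2)^3$ or $0$. For the summands of $\fu_i$, this multiplier is divisible by $r_i$.
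\end{proof}

\subsection{The Recurrence}

For a Schwartz function $\Psi\in\CS(\BR^3)$ and $\sigma=(\sigma_0,\sigma_1,\sigma_2)\in\BC^3$, define
\[
J(\sigma,u;v,\Psi)=\int_{\BR_+^3}\Phi_{v,u}(r)\,\Psi(r)\,r^\sigma\,d^\times r,\qquad r^\sigma=r_0^{\sigma_0}r_1^{\sigma_1}r_2^{\sigma_2}.
\]
By (W1),
\begin{equation}\label{eq:Phi}
\abs{\Phi_{v,u}(r)}\le q(v)\prod_{i=0}^2(r_i+r_i^{-1})^{2\mu}\qquad(u\in\Omega).
\end{equation}
So $J$ converges when all $\Re(\sigma_i)>2\mu$ and $u\in\Omega$, and there it is a holomorphic family on $V\times\CS(\BR^3)$.

\begin{prop}\label{prop:Mellin}
For $l=(l_0,l_1,l_2)\in\BZ_{\ge0}^3$, put
\[
b^{(l)}(\sigma,u)=\prod_{i=0}^2\ \prod_{0\le j<l_i}b_i(-\sigma_i-j,u).
\]
Then $b^{(l)}J$ extends to a holomorphic family on $V\times\CS(\BR^3)$ over the domain
\[
\Re(\sigma_i)>2\mu-l_i\quad(i=0,1,2),\qquad u\in\Omega .
\]
\end{prop}

\begin{proof}
Suppose first that all $\Re(\sigma_i)>2\mu$. Integrate \eqref{eq:ODE} against $\Psi(r)r^\sigma d^\times r$, and integrate by parts on the left. There are no boundary terms, because every $\theta_i^m\Phi_{v,u}$ satisfies \eqref{eq:Phi} with $\pi_u(H_i^m)v$ in place of $v$. The left side becomes $J(\sigma,u;v,b_i(-\sigma_i-\theta_i,u)\Psi)$. Expanding in powers of $\theta_i$, we can write
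\[
b_i(-\sigma_i-\theta_i,u)=b_i(-\sigma_i,u)-r_iR_i,
\]
where $R_i$ is a differential operator whose coefficients are polynomials in $r_i$, $\sigma_i$ and $u$. With $\one_i$ denoting the $i$-th unit vector, we arrive at
\begin{equation}\label{eq:rec}
\begin{aligned}
b_i(-\sigma_i,u)\,J(\sigma,u;v,\Psi)={}&J(\sigma+\one_i,u;v,R_i\Psi)\\
&+\sum_jJ(\sigma+\one_i,u;\pi_u(D_{ij})v,p_{ij}\Psi).
\end{aligned}
\end{equation}

We now argue by induction on $l$, the case $l=0$ being known. Multiply \eqref{eq:rec} by $b^{(l)}(\sigma+\one_i,u)$. The left side becomes $b^{(l+\one_i)}J$. The right side becomes a finite sum of copies of $(b^{(l)}J)(\sigma+\one_i,u)$, composed with continuous operators which depend polynomially on $(\sigma,u)$. By the induction hypothesis, it is a holomorphic family over the domain attached to $l+\one_i$.
\end{proof}

\section{Meromorphic Continuation of the Local Integrals}\label{sec:mero}

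\subsection{Reduction to a Mellin Transform}

By Lemma \ref{lem:xi}, the last factor in \eqref{eq:I} is smooth except at the origin of $F\times\BR^2$. Since it is homogeneous, it can be recovered from a piece supported away from the origin. Fix $\kappa\in C_c^\infty(\BR_+)$ with $\kappa\ge0$ and $\int_0^\infty\kappa(r_0^{-3})\,d^\times r_0=1$, and put
\begin{align*}
\varphi_{s,f}(z,t)&=\kappa(\norm{\xi(z,t)})\,\norm{\xi(z,t)}_F^{-3s}\,f([\xi(z,t)]),\qquad\varphi_{s,f}(0,0)=0,\\
\Psi_{s,f}(r_0,r_1,r_2)&=\int_F\varphi_{s,f}(z,r_1,r_2)\,\psi(r_0^3z)\,dz .
\end{align*}

\begin{lemma}\label{lem:reduction}
The map $f\mapsto\Psi_{s,f}$ is continuous and linear from $C^\infty(\CY)$ to $\CS(\BR^3)$, and $\Psi_{s,f}$ is an entire function of $s$ with values in $\CS(\BR^3)$. For $u\in\Omega$ and $\Re(s)$ large,
\begin{equation}\label{eq:IJ}
I(s,u;v,f)=J(\sigma(s),u;v,\Psi_{s,f}),
\end{equation}
where $\sigma(s)=[F:\BR]\cdot(9s-9,\ 9s-6,\ 9s-6)$.
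\end{lemma}

\begin{proof}
The function $\kappa(\norm{\xi})$ has compact support in $(F\times\BR^2)\smallsetminus\{0\}$, where $\norm{\xi}$ is smooth and positive and $[\xi]$ is a smooth map to $\CY$. Hence $\varphi_{s,f}\in\CS(F\times\BR^2)$ is continuous in $f$ and entire in $s$. We obtain $\Psi_{s,f}$ from it by a Fourier transform in $z$, followed by the substitution of $r_0^3$ for the dual variable. Both operations are continuous maps of Schwartz spaces. This proves the first assertion.

Insert into \eqref{eq:I} the factor
\[
1=\int_0^\infty\kappa\big(r_0^{-3}\norm{\xi(z,t)}\big)\,d^\times r_0 .
\]
The proof of Theorem \ref{thm:conv} shows that \eqref{eq:I} converges absolutely. As $\kappa\ge0$, so does the new integral, and we may integrate over $r_0$ last. For fixed $r_0$, substitute $z=r_0^3z'$ and $t_i=r_0r_i$, so that $\xi(z,t)=r_0^3\,\xi(z',r_1,r_2)$. The three factors $dz$, $\abs{t_1t_2}_F^{9s-6}$ and $\norm{\xi}_F^{-3s}$ contribute $\abs{r_0}_F$ to the power $3+(18s-12)-9s=9s-9$. The integral becomes
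\[
\int_{\BR_+^3}\Phi_{v,u}(r)\,\abs{r_0}_F^{9s-9}\abs{r_1r_2}_F^{9s-6}\int_F\varphi_{s,f}(z',r_1,r_2)\,\psi(r_0^3z')\,dz'\,d^\times r,
\]
which is the right side of \eqref{eq:IJ}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $l$ so that $\Re(\sigma_i(s))>2\mu-l_i$ for $i=0,1,2$ whenever $\Re(s)>s_1$. Each $b_i$ is monic in its first variable, so a non-zero constant multiple $b(s,u)$ of $b^{(l)}(\sigma(s),u)$ is monic in $s$. By Proposition \ref{prop:Mellin}, Lemma \ref{lem:reduction} and the remark after Definition \ref{def:family}, the product $b(s,u)I(s,u;v,f)$ extends to a holomorphic family over $\Re(s)>s_1$, $u\in\Omega$.

The compact group $K$ acts continuously on $V$ and on $C^\infty(\CY)$, by equicontinuous sets of operators which do not depend on $(s,u)$. Hence the integral over $K$ in \eqref{eq:K} is again a holomorphic family. This is the first assertion.

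Since $s_1$ and $\Omega$ are arbitrary, and $b(\cdot,u)$ is a non-zero polynomial for every $u$, both statements about meromorphy follow. Finally, fix $u$. Cauchy's formula on a small circle avoiding the zeros of $b(\cdot,u)$ shows that every Laurent coefficient of $Z(W_{v,u},f_s)$, at any point of the $s$-plane, is bounded by a product $q_1(v)q_2(f)$ of continuous seminorms. In particular, the value at a point which is not a pole is continuous on $V\hat\otimes V_{\rho_s}$. \qed

\section{The Uniqueness Theorem and the Functional Equation}\label{sec:unique}

As in \cite{Tian}, uniqueness comes from Casselman's subrepresentation theorem and Bruhat's theory. We apply the latter only once, on $(G/B)\times\CY$, where a single argument covers all the orbits which are not open.

\subsection{The Orbits of the Borel Subgroup}

Call a point of $\CY$ \emph{special} if it has the form $x_\tau(c)[X_\delta]$ with $\tau$ short, $\delta$ long and $c\in\{0,1\}$. For such a point, $\tau$ and $\delta$ are linearly independent. So there is a cocharacter $\lambda$ of $T$ with $\langle\tau,\lambda\rangle=0$ and $m:=\langle\delta,\lambda\rangle\neq0$, and then
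\begin{equation}\label{eq:lambda}
\lambda(r)\,x_\tau(c)X_\delta=r^m\,x_\tau(c)X_\delta\qquad(r>0).
\end{equation}

\begin{lemma}\label{lem:orbits}
The group $B$ has finitely many orbits on $\CY$. One of them is open, and each of the others contains a special point.
\end{lemma}

\begin{proof}
Let $N^+$ be the standard maximal unipotent subgroup of $\RG_2$. By the Bruhat decomposition, $\CY$ is the union of the sets $N^+[X_\delta]$ over the long roots $\delta=\eps_i-\eps_j$. We have $N^+=N\prod_\tau x_\tau(F)$, where $\tau$ runs over $\eps_1,\eps_2,-\eps_3$ in any order, and $x_\tau(F)$ fixes $X_\delta$ unless $\tau=\eps_j$ or $\tau=-\eps_i$. So every $B$-orbit contains a point
\[
x_{\eps_j}(c)\,x_{-\eps_i}(c')\,[X_{\eps_i-\eps_j}],\qquad\text{with $c'=0$ unless $i=3$}.
\]
As $(\eps_i,\eps_j):T\to(F^\times)^2$ is onto, we may take $c,c'\in\{0,1\}$. These points are special, except possibly for the two points $y_j$ $(j=1,2)$ with $i=3$ and $c=c'=1$.

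Consider $y_2=x_\alpha(1)x_{2\alpha+\beta}(1)[X_\delta]$, where $\delta=-(3\alpha+\beta)$. The subgroup $N'=x_{3\alpha+\beta}(F)x_{3\alpha+2\beta}(F)$ of $N$ is normal in $N^+$, and Chevalley's commutator formula gives
\[
x_\beta(c)\,x_\alpha(1)\in N'\,x_\alpha(1)\,x_{2\alpha+\beta}(\pm c)\,x_{\alpha+\beta}(\pm c)\,x_\beta(c),
\]
with signs independent of $c$. The last two factors fix $X_\delta$. Taking $c=\pm1$, we see that $y_2$ lies in the $N$-orbit of the special point $x_\alpha(1)[X_\delta]$.

Finally, $\dim B=\dim\CY$, so by \eqref{eq:lambda} the orbits of special points have smaller dimension than $\CY$. Finitely many orbits of smaller dimension cannot cover $\CY$. Hence the remaining orbit $By_1$ is open.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

We use Bruhat's estimate in the following form (see \cite{Bru}, and \cite{KoV} for a modern account). Let a Lie group $G$ act on a compact manifold $\CX$ with finitely many orbits, all locally closed, and let $\CL$ be an equivariant complex line bundle. Then the space of invariant continuous functionals on $C^\infty(\CX,\CL)$ has dimension at most
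\begin{equation}\label{eq:Bruhat}
\sum_o\sum_{n\ge0}\dim\Hom_{G_o}\big(\CL_o\otimes\Sym^n(\CN_o),\ \Delta_o\big).
\end{equation}
Here $o$ runs over representatives of the orbits, $G_o$ is the stabilizer, $\CN_o$ is the complexified conormal space of the orbit at $o$, and $\Delta_o$ is the line of densities on the tangent space of the orbit at $o$.

By the theorems of Casselman and Casselman--Wallach (\cite[Section 3.8]{Wal1}, \cite[Chapter 11]{Wal2}), an irreducible $\pi$ is a quotient of a smooth principal series. Bilinear forms pull back injectively, so we may assume that $\pi$ is a principal series. Then $V$ and $V_{\rho_s}$ are the spaces of smooth sections of $G$-equivariant line bundles on $G/B$ and on $\CY$. Let $\CL$ be the external tensor product of these bundles, on $\CX=(G/B)\times\CY$. By the Schwartz kernel theorem, the invariant continuous bilinear forms are the invariant continuous functionals on $C^\infty(\CX,\CL)$.

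The $G$-orbits on $\CX$ are locally closed, since the action is algebraic. They are represented by the points $o=(B,y)$, where $y$ runs over representatives of the $B$-orbits on $\CY$. For the open orbit $\CN_o=0$, so its contribution to \eqref{eq:Bruhat} is at most one.

For any other orbit, Lemma \ref{lem:orbits} lets us take $y$ special. Let $\lambda$ and $m\neq0$ be as in \eqref{eq:lambda}, so that $\lambda(\BR_+)\subset G_o$. By \eqref{eq:section} and \eqref{eq:lambda}, $\lambda(r)$ acts on $\CL_o$ by $\abs{r}_F^{3ms}r^{\eta}$, where the factor $r^\eta$ comes from $\pi$ and $\eta\in\BC$ does not depend on $s$. The tangent space of $\CX$ at $o$ is a quotient of $\mathfrak{sl}_3(F)\oplus\fg_2$, on which $\lambda(r)$ acts diagonally by integral powers of $r$. The same is then true of its action on $\Sym^n(\CN_o)$ and on $\Delta_o$. So this orbit contributes nothing to \eqref{eq:Bruhat} unless
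\[
3[F:\BR]\,ms+\eta\in\BZ .
\]
We take for $S$ the union of these finitely many progressions. \qed

\subsection{The Functional Equation}

To define the gamma factor we also need to know that the local integral is not identically zero.

\begin{lemma}\label{lem:nonzero}
Fix $u$. If $\Re(s)$ is large, then $Z(W_{v,u},f_s)\neq0$ for some $v$ and $f$.
\end{lemma}

\begin{proof}
We first find the stabilizer $Q$ of $[\xi_0]$ in $G$. The sum of the short root spaces is a $G$-stable complement of $\mathfrak{sl}_3(F)$ in $\fg_2$. By \eqref{eq:xi0}, $Q$ therefore fixes the line through the regular nilpotent matrix $E_{23}-E_{12}$, and so $Q\subset B$. Now \eqref{eq:xi0} and \eqref{eq:N} show that $Q$ is the product of $N_2$ and the kernel of $\alpha$ in $T$. This kernel consists of the elements $h(c)=\diag(c,1,c^{-1})$, $c\in F^\times$. In particular $Q\backslash G$ has dimension $5$ over $F$, and $g\mapsto[g^{-1}\xi_0]$ identifies it with an open subset of $\CY$.

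We have $h(c)\xi_0=c\,\xi_0$, and conjugation by $h(c)$ scales the Haar measure of $N_2$ by $\abs{c}_F^3$. Integration in stages gives
\[
Z(W_{v,u},f_s)=\int_{Q\backslash G}\ell(\pi_u(g)v)\,\norm{g^{-1}\xi_0}_F^{-3s}f([g^{-1}\xi_0])\,dg,
\]
where the integrand is a density on $Q\backslash G$ and
\[
\ell(v)=\int_{F^\times}W_{v,u}(h(c))\,\abs{c}_F^{3s-3}\,d^\times c .
\]
Since $h(c)\in a(\abs{c}^{1/3},\abs{c}^{1/3})K$, the estimate \eqref{eq:decay} shows that for large $\Re(s)$ this integral converges absolutely and is continuous in $v$.

Suppose that $Z(W_{v,u},f_s)=0$ for all $v$ and $f$. As $f$ may be any test function on $Q\backslash G$, we get $\ell=0$. Then for all $z\in F$,
\[
0=\ell(\pi_u(n(z))v)=\int_{F^\times}W_{v,u}(h(c))\,\abs{c}_F^{3s-3}\,\psi(cz)\,d^\times c .
\]
The Fourier transform is injective on $L^1(F)$, so $W_{v,u}(1)=0$ for every $v$. This contradicts (W1).
\end{proof}

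\begin{proof}[Proof of Corollary \ref{cor:FE}]
The form $Z$ is $G$-invariant where \eqref{eq:Z} converges. It remains so after continuation, because $\rho_s(g)f$ is entire in $s$ in the compact picture. In that picture $M(s)$ is a meromorphic family of continuous operators on $C^\infty(\CY)$: near any point $s'$ it becomes holomorphic after multiplication by a power of $s-s'$ (see \cite[Section 10.1]{Wal2}). By Theorem \ref{thm:main}, $\widetilde Z$ is thus meromorphic in $(s,u)$ and in $s$ for every $u$, and away from its poles it is continuous and $G$-invariant.

For each $u$, Theorem \ref{thm:unique} shows that $Z$ and $\widetilde Z$ are linearly dependent for all but countably many $s$. Hence the identity of meromorphic functions
\[
\widetilde Z(W_{v,u},f_s)\,Z(W_{v',u},f'_s)=\widetilde Z(W_{v',u},f'_s)\,Z(W_{v,u},f_s)
\]
holds for all $v,v',f,f'$. Given $u_0$, Lemma \ref{lem:nonzero} provides $v'$ and $f'$ such that $Z(W_{v',u_0},f'_s)$ is not identically zero in $s$. Put
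\[
\Gamma(s,\pi_u,\Ad,\psi)=\frac{\widetilde Z(W_{v',u},f'_s)}{Z(W_{v',u},f'_s)} .
\]
This quotient is meromorphic in $(s,u)$ and restricts to a meromorphic function of $s$ at $u=u_0$. By the identity above, it does not depend on the choice of $v'$ and $f'$, and it satisfies the functional equation. Any solution of that equation must equal it.
\end{proof}

\end{document}
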